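\documentclass[runningheads]{llncs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}(p)}
\newcommand{\sg}{{\bm\sigma}}
\newcommand{\tg}{{\bm\tau}}
\newcommand{\NSW}{{\sf NSW}}
\newcommand{\NPoA}{{\sf NPoA}}
\newcommand{\CR}{{\sf CR}}
\newcommand{\WLB}{{\sf WLB}}
\newcommand{\SWLB}{{\sf SWLB}}
\newtheorem{fact}{Fact}

\begin{document}
\title{A Short Proof of the Tight Bounds for the Nash Social Welfare in Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Nash Social Welfare in Load Balancing: A Short Proof}
\institute{}
\maketitle

\begin{abstract}
In load balancing, weighted clients share resources that slow down as they become congested, and the {\em Nash Social Welfare} of an assignment is the weighted geometric mean of the clients' costs. For this objective, Bil\`o, Monaco, Moscardelli and Vinci determined the price of anarchy and the competitive ratio of the greedy algorithm under general latency functions. Most of their proof is spent on designing and evaluating multi-level worst-case instances. We give a short proof of the same bounds, under the same hypotheses, in which these instances never have to be written down. We take the true price of anarchy as an unknown and add a single player to an arbitrary game with a suitable distinguished resource. The resulting inequality is exactly the one that proves the upper bound. The argument also covers symmetric games and the greedy algorithm, with any tie-breaking rule. For polynomial latencies, the optimality of greedy among deterministic online algorithms follows from the identity $2w\ln(2w)-w\ln w=w\ln(4w)$.
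\end{abstract}

\section{Introduction}

A load balancing problem asks to place each of several weighted clients on one of her admissible resources. A client pays the latency of her resource, which grows with the total weight placed there. In {\em selfish load balancing} the clients place themselves, and the loss of efficiency at equilibrium is measured by the price of anarchy \cite{KP99}. In {\em online load balancing} an algorithm places them as they arrive, and the loss is measured by the competitive ratio.

Bil\`o, Monaco, Moscardelli and Vinci \cite{BMMV} studied both problems when the objective to be minimized is the {\em Nash Social Welfare} (NSW), the weighted geometric mean of the costs. Their main result is a formula that bounds the price of anarchy of weighted games for every class of latency functions. The formula is exact when the class is closed under scaling, and it stays exact for symmetric games if the non-constant latencies are unbounded. A companion formula gives the competitive ratio of the greedy algorithm. For polynomials of degree at most $p$, the two values are $2^p$ and $4^p$. The purpose of this paper is to give a simpler proof of these results.

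\subsection{Related Work}

\noindent\textbf{Selfish Load Balancing.}
For the sum of the costs, upper bounds on the price of anarchy usually come from one inequality per resource. This is formalized by the smoothness framework \cite{R15} and by the primal-dual method \cite{B18}. To prove tightness, one extracts two critical configurations of a resource from the upper bound and builds a game out of them \cite{R15,BGR14,BV22}. For load balancing games, the constructions are layered trees \cite{CFKKM11,BGR14,BV22}. The closest work to ours is \cite{BMMV}, which follows this plan for the NSW. Recently, Shilov, Nax and Bolognani \cite{SNB26} developed a multiplicative form of smoothness, which gives an envelope upper bound for weighted single-choice games in which players maximize payoffs.

\smallskip
\noindent\textbf{Online Load Balancing.}
The greedy algorithm was analyzed for $L_p$ norms and for the sum of the costs in \cite{AAG95,CFKKM11,C08}, and for the NSW in \cite{BMMV}. Lower bounds against arbitrary algorithms often use the knockout tournament of Azar, Naor and Rom \cite{ANR95}. The bound $4^p$ of \cite{BMMV} adapts an instance with doubling weights from \cite{CFKKM11}.

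\subsection{Our Contribution}

The upper bound $e^\lambda$ on the price of anarchy follows as soon as there is a number $\mu\ge0$ with
\[
o\ln\frac{f(k+o)}{f(o)}\le\lambda o+\mu(k-o)
\]
for all latencies $f$ and loads $k,o$. We prove tightness by showing that the {\em true} price of anarchy $e^\lambda$ always admits such a $\mu$. Every equilibrium satisfies the bound $e^\lambda$ with some non-negative slack. We let $\mu$ be the infimum of the slack per unit of load on a distinguished resource. Adding one player to a game cannot push this ratio below its infimum, and this statement is the displayed inequality.

In \cite{BMMV}, the lower bound uses a tree with $2m$ levels and piecewise-defined scaling factors. Its NSW is evaluated through long products and limits, with separate cases for boundary values of the parameters. None of this is needed here, and the two-resource formula appears only in the elementary Lemma~\ref{lem:line}. Table~\ref{tab} compares the two proofs.

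We claim no novelty for the statements, apart from the small point that our lower bound for greedy does not rely on ties. Our upper bounds are streamlined smoothness arguments. Iterating our one-player step produces trees like those of \cite{BMMV}, and the use of branching to handle symmetric games comes from \cite{BGR14,BV22,BMMV}. Obtaining a certificate as the value of an extremal problem is a classical idea, seen in Willems' storage functions \cite{W72} and in Burkholder's method \cite{B84}. What is new, as far as we know, is its use in place of the explicit constructions.

Section~\ref{sec:model} fixes the notation. Section~\ref{sec:w} proves the main result. Sections~\ref{sec:u} and~\ref{sec:n} add, for completeness, the easier unweighted and non-atomic cases, with the instances of \cite{BMMV}. Section~\ref{sec:online} treats the online problem, and Section~\ref{sec:end} concludes. No external result is used in the proofs.

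\begin{table}
\centering
\begin{tabular}{|l||l|l|}
\hline
 & Proof in \cite{BMMV} & Proof here\\
\hline\hline
Upper bounds & vertices of a linear program & one linear inequality\\ \hline
Lower bound, weighted games & $2m$-level tree, case analysis, limits & add one player\\ \hline
Lower bound, greedy & a second parametric family & add one client\\ \hline
Lower bound, any algorithm & counting sub-instances, Stolz--Ces\`aro & exact ratio $4^{pm/(m+2)}$\\ \hline
\end{tabular}
\smallskip
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

\section{Model}\label{sec:model}

A {\em latency function} is a non-decreasing map $f:(0,\infty)\to(0,\infty)$. We set $0\ln f(0):=0$. Throughout, $\C$ is a non-empty class of latency functions. As in \cite{BMMV}, $\C$ is {\em ordinate-scaling} if it is closed under $f\mapsto\alpha f$ for $\alpha>0$, {\em abscissa-scaling} if it is closed under $f(x)\mapsto f(\alpha x)$ for $\alpha>0$, and {\em unbounded-including} if its non-constant members tend to infinity. A function $f$ is {\em quasi-log-convex} if $x\ln f(x)$ is convex.

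The class $\Pp$ of non-zero polynomials of degree at most $p$ with non-negative coefficients has the three properties above, and its members satisfy
\begin{equation}\label{eq:poly}
f(ax)\le a^pf(x)\qquad\text{for all }a\ge1.
\end{equation}

\subsection{Selfish Load Balancing}

A {\em weighted load balancing game} has finitely many resources $j$, with latencies $\ell_j$, and finitely many players $i$. Player $i$ has a weight $w_i>0$ and a non-empty set of admissible resources. The total weight is $W$. A {\em profile} $\sg$ gives each player $i$ an admissible resource $\sigma_i$. The {\em load} $k_j(\sg)$ is the total weight on $j$, and $cost_i(\sg):=\ell_{\sigma_i}(k_{\sigma_i}(\sg))$. We put
\[
L(\sg):=\sum_iw_i\ln cost_i(\sg)=\sum_jk_j(\sg)\ln\ell_j(k_j(\sg)),\qquad \NSW(\sg):=e^{L(\sg)/W}.
\]
A profile is a {\em (pure Nash) equilibrium} if no player can lower her cost by moving alone. The {\em Nash price of anarchy} $\NPoA$ of a class of games is the supremum of $\NSW(\sg)/\NSW(\tg)$ over its games, their equilibria $\sg$ and all their profiles $\tg$. When $\sg$ and $\tg$ are given, we write $k_j:=k_j(\sg)$ and $o_j:=k_j(\tg)$.

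We denote by $\WLB(\C)$ the games with latencies in $\C$. The subclass $\SWLB(\C)$ consists of the {\em symmetric} games, where every resource is admissible for everyone. The subclass ${\sf ULB}(\C)$ consists of the {\em unweighted} games, where all weights are $1$.

\subsection{Online Load Balancing}

An online instance consists of the same data. The players, now called {\em clients}, are revealed one by one, and each must be assigned irrevocably on arrival. The {\em competitive ratio} $\CR_{\sf A}$ of a deterministic algorithm ${\sf A}$ on a class of instances is the supremum of $\NSW(\sg)/\NSW(\tg)$, where $\sg$ is the output of ${\sf A}$ and $\tg$ is any profile. The {\em greedy algorithm} ${\sf G}$ assigns each client so as to minimize the NSW of the clients seen so far. Equivalently, it minimizes the increase of $L$. Its tie-breaking rule is arbitrary.

\subsection{The Two Bounds}

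For $f\in\C$, $k\ge0$ and $o>0$, define
\[
\gamma_f(k,o):=o\ln\frac{f(k+o)}{f(o)},\qquad
\delta_f(k,o):=(k+o)\ln f(k+o)-k\ln f(k)-o\ln f(o).
\]
Both are non-negative and vanish at $k=0$. For $g\in\{\gamma,\delta\}$, let
\[
B_g(\C):=\sup_{\substack{k_1\ge o_1>0,\ o_2>k_2\ge0\\ f_1,f_2\in\C}}
\exp\left(\frac{(o_2-k_2)\,g_{f_1}(k_1,o_1)+(k_1-o_1)\,g_{f_2}(k_2,o_2)}{k_1o_2-k_2o_1}\right)\in[1,\infty].
\]
These are the expressions of \cite{BMMV} for the price of anarchy ($g=\gamma$) and for the greedy algorithm ($g=\delta$). The next lemma says that all chords of a planar set pass below a point exactly when some line through that point lies above the set.

\begin{lemma}\label{lem:line}
Let $\lambda\in\mathbb R$. Then $B_g(\C)\le e^\lambda$ if and only if there is $\mu\ge0$ such that
\begin{equation}\label{eq:cert}
g_f(k,o)\le\lambda o+\mu(k-o)\qquad\text{for all }f\in\C,\ k\ge0,\ o>0.
\end{equation}
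\end{lemma}
\begin{proof}
Write $E_t:=g_{f_t}(k_t,o_t)-\lambda o_t$ for $t=1,2$. Since $k_1o_2-k_2o_1=(o_2-k_2)o_1+(k_1-o_1)o_2>0$, the inequality $B_g(\C)\le e^\lambda$ means that we always have
\begin{equation}\label{eq:chord}
(o_2-k_2)E_1+(k_1-o_1)E_2\le0.
\end{equation}
Substituting $E_t\le\mu(k_t-o_t)$ shows that (\ref{eq:cert}) implies (\ref{eq:chord}). Conversely, (\ref{eq:chord}) says that $E_1\le0$ when $k_1=o_1$, and that $E_1/(k_1-o_1)\le E_2/(k_2-o_2)$ when $k_1>o_1$. So (\ref{eq:cert}) holds with $\mu$ equal to the supremum of $E_1/(k_1-o_1)$ over all choices with $k_1>o_1$, which is finite. As $g\ge0$, letting $k\to\infty$ in (\ref{eq:cert}) gives $\mu\ge0$.\qed
\end{proof}

Take two profiles of a game in $\WLB(\C)$, and suppose $\lambda:=\ln B_g(\C)$ is finite. Both load vectors sum to $W$, so adding up (\ref{eq:cert}) gives
\begin{equation}\label{eq:sum}
\sum_{j:o_j>0}g_{\ell_j}(k_j,o_j)\le\lambda W+\mu\Big(\sum_{j:o_j>0}k_j-W\Big)\le W\ln B_g(\C).
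\end{equation}
The inequality between the outer terms is trivial if $B_g(\C)=\infty$.

\section{Selfish Load Balancing}

\subsection{The {\sf NPoA} for Weighted Load Balancing Games}\label{sec:w}

The next two theorems are Theorems 1 and 2 of \cite{BMMV}.

\begin{theorem}\label{thm:up}
For every class $\C$, $\NPoA(\WLB(\C))\le B_\gamma(\C)$.
\end{theorem}
\begin{proof}
Let $\sg$ be an equilibrium and $\tg$ a profile. If $\tau_i=j$, then $w_i\le o_j$ and player $i$ does not gain by choosing $j$, so $cost_i(\sg)\le\ell_j(k_j+o_j)$. Hence $L(\sg)-L(\tg)\le\sum_{j:o_j>0}\gamma_{\ell_j}(k_j,o_j)$, and (\ref{eq:sum}) applies.\qed
\end{proof}

\begin{theorem}\label{thm:low}
Let $\C$ be abscissa-scaling and ordinate-scaling.

(i) $\NPoA(\WLB(\C))\ge B_\gamma(\C)$.

(ii) If $\C$ is also unbounded-including, then $\NPoA(\SWLB(\C))\ge B_\gamma(\C)$.
\end{theorem}
\begin{proof}
Let $e^\lambda$ be the left-hand side, which we may assume finite. By Lemma~\ref{lem:line}, it suffices to find $\mu\ge0$ satisfying (\ref{eq:cert}) for $g=\gamma$. In part (i), let $\C':=\C$. In part (ii), let $\C'$ consist of the non-constant members of $\C$; if there are none, then $B_\gamma(\C)=1$ and we are done.

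A {\em rooted game} is a game with latencies in $\C'$, symmetric in part (ii), together with an equilibrium $\sg$, a profile $\tg$ and a resource $r$, the {\em root}. We require that
\begin{itemize}
\item $r$ is used in $\sg$ and unused in $\tg$;
\item in $\sg$, no player pays more than the users of $r$.
\end{itemize}
Its {\em root load} is $K:=k_r(\sg)$ and its {\em slack} is $S:=\lambda W-L(\sg)+L(\tg)$. By the definition of $\lambda$, we have $S\ge0$. Set
\[
\mu:=\inf S/K,
\]
where the infimum is over all rooted games. One player of weight $1$ with two identical resources, using one in $\sg$ and the other in $\tg$, forms a rooted game with $S/K=\lambda$. Thus $0\le\mu\le\lambda$. This already gives (\ref{eq:cert}) when $k=0$ or $f$ is constant, for then $\gamma_f(k,o)=0\le(\lambda-\mu)o+\mu k$. The remaining cases come from the following fact.

\begin{fact}\label{fact}
Let $f\in\C'$ and $k,o>0$. For every rooted game, with slack $S$ and root load $K$, there is another one whose slack $S'$ and root load $K'$ satisfy
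\[
\frac{S'}{K'}=\frac ko\cdot\frac SK+\lambda-\frac{\gamma_f(k,o)}{o}.
\]
\end{fact}

Indeed, the left-hand side is at least $\mu$. Taking the infimum over $S/K$ gives $\mu o\le\mu k+\lambda o-\gamma_f(k,o)$, which is (\ref{eq:cert}). It remains to prove the fact.

\smallskip
\noindent{\em Part (i): adding a player.}
Let $c:=\ell_r(K)$ and $w:=oK/k$. Replace the latency of $r$ by
\begin{equation}\label{eq:ell}
\ell(x):=\frac{c}{f(k)}\,f\Big(\frac{kx}{K}\Big).
\end{equation}
Then $\ell(K)=c$, $\ell(w)=cf(o)/f(k)$, and $c':=\ell(K+w)=cf(k+o)/f(k)\ge c$. Add a resource $r'$ whose latency is the multiple of $f$ with value $c'$ at $w$. Add a player of weight $w$, with admissible resources $r$ and $r'$, who uses $r'$ in $\sg$ and $r$ in $\tg$.

The costs of the old players are unchanged in both profiles. An old player would pay at least $c$ after moving to $r$, and her other options are as before. The new player pays $c'$ and would also pay $c'$ on $r$. So $\sg$ is still an equilibrium, and $r'$ is a root, with $K'=w$. The new player is alone on $r$ in $\tg$, whence
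\[
S'=S+\lambda w-w\ln\frac{c'}{\ell(w)}=S+w\Big(\lambda-\frac{\gamma_f(k,o)}{o}\Big).
\]
Dividing by $w=oK/k$ proves the fact.

\smallskip
\noindent{\em Part (ii): keeping the game symmetric.}
First take $s$ copies of the rooted game and merge their roots into one resource with latency $\ell_r(x/s)$. Let every player use every resource. Each copy of a player has the same costs as the original, and $\sg$ remains an equilibrium. Indeed, moving to the root costs at least $c$. Moving player $i$ to a copy of $j\ne r$ costs $\ell_j(k_j+w_i)$, which is at least her current cost, by the original equilibrium condition if $j\ne\sigma_i$ and by monotonicity if $j=\sigma_i$. We obtain a rooted game with slack $sS$ and root load $sK$, so the ratio is unchanged.

Now add a player as in part (i), and again make all resources admissible for everyone. This creates two kinds of further moves. An old player moving to $r'$ pays at least $c'\ge c$. The new player, whose weight is now $w=soK/k$, pays at least $\ell_j(w)$ on a copy of $j\ne r$. The finitely many functions $\ell_j$ are unbounded and $c'$ does not depend on $s$, so for large $s$ all these values exceed $c'$. Hence $\sg$ is an equilibrium of the symmetric game, and the computation of $S'/K'$ is the same.\qed
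\end{proof}

\begin{corollary}
$\NPoA(\WLB(\Pp))=\NPoA(\SWLB(\Pp))=2^p$. The value $2^p$ is also tight for the games in $\WLB(\Pp)$ with identical resources.
\end{corollary}
\begin{proof}
Put $t:=k/o$. By (\ref{eq:poly}) and concavity, $\gamma_f(k,o)/o\le p\ln(1+t)\le p\ln2+\frac p2(t-1)$. So $B_\gamma(\Pp)\le2^p$ by Lemma~\ref{lem:line}, and the choice $f_1(x)=x^p$, $k_1=o_1$ gives equality. Now apply Theorems~\ref{thm:up} and~\ref{thm:low}.

For identical resources we use a variant of the binary tree of \cite{BMMV}. The resources are the vertices of a complete binary tree of depth $m\ge2$, all with latency $x^p$. Each vertex of depth $d\ge1$ owns a player of weight $2^{-d}$, who may use that vertex or its parent. Each leaf also carries a confined player of weight $2^{-m}$, who has no other option. When all unconfined players use the parent, each vertex of depth $d$ has load $2^{-d}$, and each of them is indifferent. Now move them all to their own vertices. Costs are divided by $2^p$ at depths $1,\dots,m-1$, unchanged at depth $m$, and multiplied by $2^p$ for the confined players. Each of these $m+1$ groups has weight $1$, so the ratio is $2^{p(m-2)/(m+1)}\to2^p$.\qed
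\end{proof}

\subsection{The {\sf NPoA} for Unweighted Load Balancing Games}\label{sec:u}

\begin{theorem}
Let $U$ be the supremum of $(f(k+1)/f(o))^{o/k}$ over $f\in\C$ and integers $k\ge o\ge1$. Then $\NPoA({\sf ULB}(\C))\le U$, with equality if $\C$ is ordinate-scaling. For $\C=\Pp$, we have $U=2^p$.
\end{theorem}
\begin{proof}
The inequality $o\ln(f(k+1)/f(o))\le k\ln U$ also holds for integers $0\le k<o$, where its left-hand side is non-positive. At an equilibrium, $cost_i(\sg)\le\ell_j(k_j+1)$ for $j=\tau_i$. Summing gives $L(\sg)-L(\tg)\le\sum_jk_j\ln U=W\ln U$.

Conversely, fix $f,k,o$. For $t=1,\dots,m$, place a group of $k$ players on a resource $r_t$ with latency $(f(k+1)/f(k))^tf$. Each player also has a private resource, whose latency is the multiple of $f$ that would leave her cost unchanged. For $t\ge2$, group $t$ may use $r_{t-1}$ as well. Every unilateral move leaves the mover's cost unchanged, so this is an equilibrium. In $\tg$, send $o$ players of each group $t\ge2$ to $r_{t-1}$, and all others to their private resources. The costs of the former are divided by $f(k+1)/f(o)$ and the other costs do not change. The ratio is $(f(k+1)/f(o))^{o(m-1)/(km)}$, and we let $m\to\infty$.

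For $\Pp$, (\ref{eq:poly}) gives $f(k+1)/f(o)\le(1+k/o)^p\le2^{pk/o}$ when $k\ge o\ge1$, with equality for $f(x)=x^p$ and $k=o=1$.\qed
\end{proof}

\subsection{The {\sf NPoA} for Non-Atomic Load Balancing Games}\label{sec:n}

In a non-atomic game, each of finitely many player types splits a given mass among its admissible resources. The NSW is defined from the loads as before, with $W$ the total mass. At an equilibrium, each type uses only its cheapest admissible resources, an empty resource $j$ costing $\ell_j(0):=\lim_{x\to0^+}\ell_j(x)$.

\begin{theorem}
Let $V$ be the supremum of $(f(k)/f(o))^{o/k}$ over $f\in\C$ and $k\ge o>0$. The Nash price of anarchy of non-atomic games with latencies in $\C$ is at most $V$. If $\C$ contains all positive constants, it equals $V$, even for symmetric games. For $\C=\Pp$, we have $V=e^{p/e}$.
\end{theorem}
\begin{proof}
At an equilibrium, $L(\sg)\le\sum_{j:o_j>0}o_j\ln\ell_j(k_j)$. Also $o_j\ln(\ell_j(k_j)/\ell_j(o_j))\le k_j\ln V$, trivially so if $k_j<o_j$. Summing gives the upper bound.

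For the lower bound, use Pigou's example \cite{R03}: a mass $k$ and two resources, with latency $f$ and constant latency $f(k)$. Putting all the mass on the first resource is an equilibrium, and leaving only $o$ there divides the NSW by $(f(k)/f(o))^{o/k}$. The last claim follows from (\ref{eq:poly}), which is tight for $x^p$, and from $\max_{t\ge1}t^{1/t}=e^{1/e}$.\qed
\end{proof}

\section{Online Load Balancing}\label{sec:online}

\begin{theorem}\label{thm:gup}
If all members of $\C$ are quasi-log-convex, then $\CR_{\sf G}(\WLB(\C))\le B_\delta(\C)$.
\end{theorem}
\begin{proof}
Let $h_j(x):=x\ln\ell_j(x)$. It is convex on $(0,\infty)$, and also on $[0,\infty)$ because $\limsup_{x\to0^+}h_j(x)\le0=h_j(0)$. Let $\sg$ be the greedy profile and $\tg$ any profile. Suppose that $\tau_i=j$ and that $j$ has load $x\le k_j$ when client $i$ arrives. Her assignment increases $L$ by at most
\[
h_j(x+w_i)-h_j(x)\le\frac{w_i}{o_j}\big(h_j(k_j+o_j)-h_j(k_j)\big),
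\]
since the slope of a chord of a convex function does not decrease when its endpoints move to the right. Summing over $i$ and subtracting $L(\tg)=\sum_jh_j(o_j)$ gives $L(\sg)-L(\tg)\le\sum_{j:o_j>0}\delta_{\ell_j}(k_j,o_j)$, and (\ref{eq:sum}) applies.\qed
\end{proof}

\begin{theorem}\label{thm:glow}
If $\C$ is abscissa-scaling and ordinate-scaling, then $\CR_{\sf G}(\WLB(\C))\ge B_\delta(\C)$ for every tie-breaking rule.
\end{theorem}
\begin{proof}
Let $e^\lambda$ be the competitive ratio, assumed finite. A {\em rooted instance} is an instance on which greedy meets no tie, together with its output $\sg$, a profile $\tg$ and a root $r$. We require that $r$ is admissible only for the last client, who uses it in $\sg$ but not in $\tg$. Define $K$, $S\ge0$ and $\mu:=\inf S/K$ as in Theorem~\ref{thm:low}.

Let $\epsilon>0$ and $f\in\C$. One client of weight $1$ and two resources with latencies $f$ and $e^\epsilon f$ give $S/K=\lambda+\epsilon$. So $0\le\mu\le\lambda$, and (\ref{eq:cert}) holds for $k=0$.

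Now let $k,o>0$ and take any rooted instance. Put $c:=\ell_r(K)$ and $w:=oK/k$, and replace $\ell_r$ by the function $\ell$ in (\ref{eq:ell}). The run of greedy is unchanged, since it evaluates $\ell_r$ only at $K$. Append a client of weight $w$ who may use $r$ or a new resource $r'$. Assigning her to $r$ would increase $L$ by $D:=(K+w)\ln\ell(K+w)-K\ln\ell(K)$. Give $r'$ the multiple of $f$ for which $w\ln\ell_{r'}(w)=D-\epsilon w$. Then greedy strictly prefers $r'$. Placing her on $r$ in $\tg$, we obtain a rooted instance with root $r'$ and $K'=w$.

We have $D-w\ln\ell(w)=\delta_\ell(K,w)=\frac wo\,\delta_f(k,o)$, because the factor $c/f(k)$ cancels and $(K,w)=\frac wo(k,o)$. Therefore
\[
\mu\le\frac{S'}{K'}=\frac{S+\lambda w-(D-\epsilon w)+w\ln\ell(w)}{w}
=\frac ko\cdot\frac SK+\lambda-\frac{\delta_f(k,o)}{o}+\epsilon.
\]
Taking the infimum over $S/K$ and letting $\epsilon\to0$ gives (\ref{eq:cert}) for $g=\delta$. Lemma~\ref{lem:line} completes the proof.\qed
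\end{proof}

\begin{corollary}
$\CR_{\sf G}(\WLB(\Pp))=4^p$.
\end{corollary}
\begin{proof}
Every $f\in\Pp$ is quasi-log-convex. Indeed, the derivative of $x\ln f(x)$ is $\ln f(x)+xf'(x)/f(x)$, and both terms are non-decreasing, the second because $u\mapsto\ln f(e^u)$ is convex. With $t:=k/o$, (\ref{eq:poly}) and concavity give
\[
\delta_f(k,o)/o\le p\big((1+t)\ln(1+t)-t\ln t\big)\le p\ln4+(p\ln2)(t-1).
\]
So $B_\delta(\Pp)\le4^p$, and the choice $f_1(x)=x^p$, $k_1=o_1$ gives equality. Apply Theorems~\ref{thm:gup} and~\ref{thm:glow}.\qed
\end{proof}

Finally, no algorithm does better. We use the doubling tournament of \cite{ANR95,CFKKM11,BMMV}, with one change: the first two rounds have the same weight. This makes every positive load a power of two and the computation exact.

\begin{theorem}
Every deterministic online algorithm has competitive ratio at least $4^p$ on $\WLB(\Pp)$, even with identical resources.
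\end{theorem}
\begin{proof}
Start with $2^{m+1}$ active resources with latency $x^p$, and play rounds $0,1,\dots,m$. In each round, pair up the active resources and release one client per pair, admissible exactly on that pair. The resource chosen by the algorithm stays active. The other is retired, and $\tg$ places the client there. Clients have weight $1$ in round $0$ and weight $2^{t-1}$ in round $t\ge1$. By induction, all active resources have load $2^t$ after round $t$.

Every client is alone in $\tg$, so a client of weight $w$ contributes $pw\ln w$ to $L(\tg)$. In round $0$, she adds the same amount to the algorithm's value of $L$. In a later round she raises a load from $w$ to $2w$, and so adds
\[
p\big(2w\ln(2w)-w\ln w\big)=pw\ln w+pw\ln4.
\]
Round $0$ has total weight $2^m$, and each later round has total weight $2^{m-1}$. The ratio is therefore exactly $4^{pm/(m+2)}$, which tends to $4^p$.\qed
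\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:end}

The proofs of Theorems~\ref{thm:low} and~\ref{thm:glow} rest on two features of the problem. The slack changes additively when a player is added, and scaling makes a single number, $S/K$, sufficient to describe a rooted game for the purpose of extending it. It would be interesting to know whether a function of the root load, in place of the constant $\mu$, characterizes the price of anarchy of weighted games when $\C$ is not abscissa-scaling. A second question is whether greedy is optimal among deterministic algorithms for every class of quasi-log-convex latencies that is closed under both scalings.

\end{document}
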